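\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defi}[teor]{Definition}
\newtheorem{obs}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\SSS}{\mathbb S}
\newcommand{\mc}{\mathcal}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Relaxation Time and Current Sheets in Two-Dimensional Low-Beta Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible, viscous and resistive MHD equations in a bounded plane domain with line-tied boundary conditions, and we ask how long the plasma takes to release its free magnetic energy. For viscosity $\nu$, resistivity $\eta$ and pressure $\beta\rho^\gamma$, set
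$\ell_0=\sqrt{\nu\eta}+\log(1/\beta)\sqrt{\eta/\nu}+\beta^{1/\gamma}$.
We prove that, when $\ell_0$ is small, every finite energy weak solution is close to the potential field after a time of order $\ell_0/\eta$, a small fraction of the resistive time $1/\eta$. No smallness, symmetry or topological condition is imposed on the data. We also prove that, at most of the earlier times, the field is close to one of the current sheet configurations proposed by Syrovatskii. Radial solutions show that the time $\ell_0/\eta$ is optimal if $\nu\geq\log(1/\beta)$, and optimal up to the logarithm for all $\nu\geq1$.
\end{abstract}

\maketitle

{\footnotesize
\textbf{Key words:} Magnetic Relaxation, Magnetic Reconnection, Compressible Magnetohydrodynamics, Current Sheets, Enhanced Dissipation.

\textbf{Mathematics Subject Classification (MSC2020):} 35Q35 (main), 76W05, 76N10, 35B25, 35B40 (secondary).}

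\tableofcontents

\section{Introduction}

This article is concerned with the system
\begin{equation}\label{eq:MHD}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\nu(\Delta u+\lambda\nabla\dv u)-\Delta\psi\,\nabla\psi,\\
\partial_t\psi+u\cdot\nabla\psi=\eta\Delta\psi,
\end{cases}
\qquad p=\beta\rho^\gamma,
\end{equation}
in a smooth bounded domain $\Omega\subset\R^2$, with the boundary conditions
\begin{equation}\label{eq:BC}
u=0\qquad\text{and}\qquad\psi=g\qquad\text{on }\partial\Omega.
\end{equation}
It governs a compressible plasma of density $\rho$, velocity $u$ and magnetic field $B=(\partial_2\psi,-\partial_1\psi)$, whose field lines are anchored in a rigid wall. The exponent $\gamma>1$, the constant $\lambda\geq0$ and the function $g\in C^\infty(\partial\Omega)$ are fixed. The viscosity $\nu>0$, the resistivity $\eta>0$ and the plasma beta $\beta\in(0,1)$ are parameters. In a magnetically dominated plasma such as the solar corona, both $\eta$ and $\beta$ are small.

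The magnetic field of least energy compatible with \eqref{eq:BC} is the \emph{potential field} $B_*$, whose flux function $\psi_*$ is the harmonic extension of $g$. If $\eta=0$, smooth motions preserve the way in which field lines connect boundary points, so that $B_*$ is in general out of reach. If $\eta>0$, diffusion removes this obstruction, but it needs a time $1/\eta$ to do so. The basic question of reconnection theory, going back to Sweet \cite{Sweet} and Parker \cite{Parker}, is whether the motion of the plasma shortens this time, and by how much. Taylor's relaxation theory \cite{Taylor} postulates that the state of least energy is reached long before the resistive time. For plane fields at low $\beta$, Syrovatskii \cite{Syr} proposed that in the meantime the field is potential outside a family of curves, the \emph{current sheets}.

\medskip

For system \eqref{eq:MHD}, this picture rests on linearization, special solutions and simulations. Craig and McClymont \cite{CM} and Hassam \cite{Hassam} found that small disturbances of an X-point in a pressureless plasma decay in a time that depends only logarithmically on $\eta$. The problem at finite amplitude was studied numerically in \cite{MC,TPM}. There the X-point collapses to a sheet, and the pressure of the gas trapped in the sheet may stall the collapse. One-dimensional versions of this process are analysed in \cite{Forbes,BM}.

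On the rigorous side, Caro, Ciampa and Luc\`a \cite{CCL} constructed solutions of the incompressible MHD equations whose field lines change topology, and Ciampa and Luc\`a \cite{CL} obtained reconnection before the resistive time by choosing a velocity that enhances dissipation. Reconnection caused by electron inertia is established in \cite{CH,BCGH}. All these results concern specially designed data. For general data, Faraco and Lindberg \cite{FL} proved the part of Taylor's conjecture that concerns the conservation of helicity, and Hu and Wang \cite{HW} proved that weak solutions of compressible MHD converge to equilibrium when the parameters are fixed. Neither result bounds the relaxation time. We refer to \cite{BFV,Kim} for models of relaxation without resistivity. To our knowledge, no bound of order $o(1/\eta)$ was known for general solutions of \eqref{eq:MHD}.

\medskip

We prove such a bound for low $\beta$ and large magnetic Prandtl number $\nu/\eta$. It is expressed in terms of the length
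\begin{equation}\label{eq:ell0}
\ell_0:=\sqrt{\nu\eta}+\log(1/\beta)\sqrt{\eta/\nu}+\beta^{1/\gamma}.
\end{equation}
As $\ell_0\to0$, all solutions of bounded energy go through two stages:
\begin{enumerate}
\item Up to times of order $\ell_0/\eta$, the field is close to a configuration of Syrovatskii, except during a vanishing proportion of the time.
\item After a time of order $\ell_0/\eta$, the free energy has been dissipated and the field stays close to $B_*$.
\end{enumerate}

\subsection{Derivation of the Model}

We start from the barotropic MHD equations in three dimensions, with Lorentz force $(\nabla\times\mathbf B)\times\mathbf B$ and induction equation
\[
\partial_t\mathbf B=\nabla\times(\mathbf u\times\mathbf B)+\eta\Delta\mathbf B.
\]
Time is measured in units of the Alfv\'en time, and the total mass is normalized to one. If the unknowns do not depend on $x_3$, and if $\mathbf u=(u,0)$ and $\mathbf B=(\partial_2\psi,-\partial_1\psi,0)$, then the electric current is $-\Delta\psi\,e_3$ and we obtain \eqref{eq:MHD}. Condition \eqref{eq:BC} describes a perfectly conducting wall with prescribed normal flux.

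The momentum equation has the conservative form
\begin{equation}\label{eq:mom}
\partial_t(\rho u)+\dv\big(\rho u\otimes u+p\,\Id+\TT(\psi)-\nu\SSS\big)=0,
\end{equation}
where
\[
\TT(\psi)=\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2\Id,
\qquad \SSS=\nabla u+\lambda(\dv u)\Id.
\]
The energy and its rate of dissipation are
\[
E=\int_\Omega\Big(\frac12\rho|u|^2+\frac p{\gamma-1}+\frac12|\nabla\psi|^2\Big),
\qquad
\mc D=\int_\Omega\big(\nu\,\SSS:\nabla u+\eta|\Delta\psi|^2\big).
\]
Since $\psi_*$ is harmonic, the \emph{free energy} $\mc F:=E-\frac12\int_\Omega|B_*|^2$ is equal to
\[
\mc F=\int_\Omega\Big(\frac12\rho|u|^2+\frac p{\gamma-1}+\frac12|B-B_*|^2\Big).
\]

\subsection{Main Ideas and Statement of the Results}

We do not attempt to follow the evolution. Instead, we show that the dissipation cannot be much smaller than $\eta/\ell_0$ while the free energy is of order one. We first explain this heuristically.

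\medskip

\textbf{Balance of the magnetic stress.} Let $f=\partial_1\psi-i\partial_2\psi$. The field is potential exactly when $f$ is holomorphic. The condition $\dv\TT(\psi)=0$, which is what remains of \eqref{eq:mom} for a cold plasma at rest, only says that $f^2$ is holomorphic. (This is the classical property of the Hopf differential; see \cite[Chapter 13]{SS} for a related use.) The function $f$ may therefore change sign across a curve, and such curves are Syrovatskii's sheets.

\medskip

\textbf{The cost of a sheet.} A sheet of unit length and width $w$ produces an Ohmic dissipation of order $\eta/w$. The field vanishes in the middle of the sheet, and the missing magnetic pressure must be replaced by another stress. The gas pressure can do so only if $\rho\sim\beta^{-1/\gamma}$, which requires $w\lesssim\beta^{1/\gamma}$. The viscous stress can do so at the cost of a dissipation $w/\nu$. The inertial stress requires a kinetic energy of order $w$, and hence a dissipation of order at least $\nu w$. Optimizing in $w$, as in the theory of Modica and Mortola \cite{MM}, we find $\mc D\gtrsim\eta/\ell_0$ in all three cases.

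\medskip

\textbf{General configurations.} A weak solution need not look like a single sheet. The sheets may fold or break up into many islands of very high pressure, and the energy may concentrate at points or at the wall. We collect all the costs in a single measure $\mu$, and we prove that no sheet passes through a point $x$ such that $\mu(D_r(x))\ll r$ for all small discs $D_r(x)$. A covering argument, of the type used in partial regularity theory \cite{CKN}, then bounds the length of the sheets by the mass of $\mu$. The main estimate is a power decay of the gas pressure across scales. It uses the test functions of Lions and Feireisl \cite{Lions,FNP}, localized so that the constants do not degenerate as $\beta\to0$.

\medskip

\textbf{Statement of the results.} We fix an arbitrary $E_0>0$. By a \emph{solution} we mean a weak solution of unit mass and energy at most $E_0$, in the sense of Definition \ref{def:sol}. Constants may depend on $\Omega,g,\gamma,\lambda$ and $E_0$, but not on $\nu,\eta,\beta$ or on the solution.

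\begin{teor}\label{t:relax}
For every $\delta>0$ there exist $C_\delta,c_\delta>0$ such that, if $\ell_0\leq c_\delta$, every solution of \eqref{eq:MHD}--\eqref{eq:BC} satisfies
\[
\mc F(t)\leq\delta\qquad\text{for almost every }t\geq C_\delta\,\ell_0/\eta.
\]
\end{teor}

We denote by $\mc Y$ the set of \emph{Syrovatskii configurations}. These are the functions $\psi\in\psi_*+H^1_0(\Omega)$ with the following two properties. First, $h=(\partial_1\psi-i\partial_2\psi)^2$ is holomorphic in $\Omega$. Second, near every point where $h\neq0$, the function $\psi$ is harmonic outside finitely many level curves of $\Real\int\sqrt h\dd z$, across which $\nabla\psi$ changes sign.

\begin{teor}\label{t:sheets}
For every $\delta>0$ we have, uniformly over all solutions,
\[
\frac{\eta}{\ell_0}\,\Big|\big\{t>0:\ \dist_{H^1(\Omega)}(\psi(t),\mc Y)>\delta\big\}\Big|\longrightarrow0
\qquad\text{as }\ell_0\to0.
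\]
\end{teor}

For the lower bound, we call a solution \emph{radial} if $\rho$ and $\psi$ depend only on $(t,|x|)$ and $u=v(t,|x|)\,x/|x|$.

\begin{teor}\label{t:lower}
Let $\Omega=\{1<|x|<2\}$ and $g=0$. Let $\psi_0\in C_c^\infty(\Omega)$ be radial, non-negative and not identically zero. There exists $c>0$ such that, if $\nu\geq1$ and $\nu\eta\leq1$, every radial solution with $\rho(0)=1/|\Omega|$ and $\psi(0)=\psi_0$ satisfies
\[
\|B(t)-B_*\|_{L^2}\geq c\qquad\text{for }0\leq t\leq c\,\big(\sqrt{\nu\eta}+\beta^{1/\gamma}\big)/\eta.
\]
\end{teor}

The two bounds have the same order when $\nu\geq\log(1/\beta)$, and also when $\nu\geq1$ and the last term dominates in \eqref{eq:ell0}. For $\nu=1$ they read
\[
C_\delta\big(\eta^{-1/2}\log(1/\beta)+\beta^{1/\gamma}\eta^{-1}\big)
\qquad\text{and}\qquad
c\big(\eta^{-1/2}+\beta^{1/\gamma}\eta^{-1}\big).
\]
In particular, if $\beta=\eta^k$ with $k\geq\gamma/2$, every solution relaxes within the time $\eta^{-1/2}$ of the Sweet--Parker law, up to a logarithm.

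\subsection{Organization of the Paper and Notation}

In Section \ref{sec:static} we average the equations over a time interval and construct the measure $\mu$. Section \ref{sec:pressure} contains the estimates for the gas pressure. In Section \ref{sec:limit} we pass to the limit and prove Theorems \ref{t:relax} and \ref{t:sheets}. Theorem \ref{t:lower} is proved in Section \ref{sec:lower}, which can be read independently.

\subsubsection{Notation, Conventions and Definitions}

\begin{itemize}
\item We set
\[
m=\beta^{1/\gamma},\qquad \Lambda=\log(1/\beta),\qquad a=\frac1{2\gamma},\qquad q=m\rho.
\]
Thus $p=q^\gamma$ and $\int_\Omega q=m$.
\item We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $s'$ for the conjugate exponent. The open disc of centre $x$ and radius $r$ is $D_r(x)$, and $d(x)=\dist(x,\partial\Omega)$.
\item We denote by $j_\ell$ a standard non-negative mollifier supported in $D_\ell(0)$.
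\item We identify $\R^2$ with $\mathbb C$. We set $\bar\partial=\frac12(\partial_1+i\partial_2)$, and $X^\flat=X_1-iX_2$ for a vector $X$.
\end{itemize}

\begin{defi}\label{def:sol}
A solution is a triple $(\rho,u,\psi)$ with $\rho\geq0$, $\int_\Omega\rho=1$ and
\[
\rho\in C_w([0,\infty);L^\gamma),\quad u\in L^2(0,\infty;H^1_0),\quad
\psi-\psi_*\in C_w([0,\infty);H^1_0)\cap L^2(0,\infty;H^2),
\]
which satisfies \eqref{eq:MHD} in the sense of distributions, together with the following conditions.
\begin{enumerate}
\item If $b\in C^1([0,\infty))$ is constant for large values of its argument, then
\begin{equation}\label{eq:renorm}
\partial_tb(\rho)+\dv(b(\rho)u)=\big(b(\rho)-\rho b'(\rho)\big)\dv u
\end{equation}
in the sense of distributions.
\item For almost all $0<t_1<t_2$, we have $E(t_2)+\int_{t_1}^{t_2}\mc D\dd t\leq E(t_1)\leq E_0$.
\end{enumerate}
\end{defi}

\begin{obs}
This is the usual notion of finite energy weak solution \cite{Lions,FNP}, and it includes classical solutions. The Lions--Feireisl construction was adapted to MHD in \cite{HW}, in three dimensions and with a Dirichlet condition on $B$. We do not repeat it for the boundary condition \eqref{eq:BC} or in the radial class, since our theorems are statements about every solution.
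\end{obs}

\section{Reduction to a Static Problem}\label{sec:static}

From here up to the end of Subsection \ref{ss:length}, we consider a sequence of solutions, each with its own parameters $\nu,\eta,\beta$. Each solution comes with a length $\ell\geq\ell_0$ and an interval $I\subset(0,\infty)$ of length
\[
\tau=\sqrt{\Lambda\ell}.
\]
We omit the index of the sequence, and we write $[\,\cdot\,]$ for the time average over $I$. Our standing assumption is
\begin{equation}\label{eq:H}
\ell\to0,\qquad\text{and}\qquad
\varepsilon:=\frac m\ell+\ell\big[\|\psi\|_{H^2}^2\big]+\frac{(\nu+\Lambda)^2}{\ell}\big[\|\nabla u\|_2^2\big]\quad\text{is bounded}.
\end{equation}
Constants may depend on the bound for $\varepsilon$, and all estimates are understood for small enough $\ell$. The inequality $\ell\geq\ell_0$ gives
\begin{equation}\label{eq:param}
m\leq\ell,\qquad\log(1/\ell)\leq\Lambda,\qquad\Lambda\eta\leq(\nu+\Lambda)^2\eta/\nu\leq\ell^2.
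\end{equation}
In particular $\Lambda\to\infty$. By elliptic regularity and \eqref{eq:param},
\begin{equation}\label{eq:epsD}
\varepsilon\leq\frac m\ell+C\ell+C\frac\ell\eta[\mc D].
\end{equation}

Let $I'$ be the middle third of $I$. We choose $\theta\in C_c^\infty(I)$ with
\[
\int\theta\dd t=1,\qquad0\leq\theta\leq C/\tau,\qquad|\theta'|\leq C/\tau^2,\qquad\theta\geq1/\tau\ \text{ on }I',
\]
and we set $\langle\,\cdot\,\rangle=\int\theta(t)\,(\cdot)\dd t$. The averaged unknowns are
\[
\bar\psi=\langle\psi\rangle,\qquad P=\langle p\rangle,\qquad f=\partial_1\bar\psi-i\partial_2\bar\psi.
\]
We show in Proposition \ref{p:static} that $(\bar\psi,P)$ is an approximate magnetostatic equilibrium. We begin with the inertial terms, where the difficulty is that $\rho$ may be close to a singular measure.

\begin{lemma}\label{l:kappa}
Let $U(t,x)=\int_\Omega|x-y|^{-1}|\nabla u(t,y)|\dd y$. There is a function $\kappa(t,x)\geq0$ such that $\int_\Omega\kappa\leq C\Lambda^2\|\nabla u\|_2^2$ and, for every measurable set $V\subset\Omega$,
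\begin{equation}\label{eq:kappa}
\Lambda\,\|\rho\|_{L^{\Lambda'}(V)}\,\|U\|_{L^{3\Lambda}(V)}^2\,|V|^{1/(3\Lambda)}\leq\int_V\kappa.
\end{equation}
Moreover, $|u|\leq CU$ and $\Lambda\rho|u|^2\leq C\kappa$.
\end{lemma}

\begin{proof}
By \cite[Lemmas 7.12 and 7.14]{GT}, we have $|u|\leq CU$ and, for $2\leq s<\infty$,
\begin{equation}\label{eq:sob}
\|U\|_s\leq C\sqrt s\,\|\nabla u\|_2,\qquad\|\varphi\|_s\leq C\sqrt s\,\|\varphi\|_{H^1}\quad\text{for }\varphi\in H^1(\Omega).
\end{equation}
Since $\|\rho\|_1=1$ and $\|\rho\|_\gamma\leq C/m$, interpolation gives $\|\rho\|_{\Lambda'}\leq(C/m)^{\gamma'/\Lambda}\leq C$. Let $N=\|U\|_{3\Lambda}$, and define
\[
\kappa=\Lambda N^2\big(\rho^{\Lambda'}+(U/N)^{3\Lambda}+1\big),
\]
with $\kappa=0$ if $N=0$. Then $\int_\Omega\kappa\leq C\Lambda N^2\leq C\Lambda^2\|\nabla u\|_2^2$. Inequality \eqref{eq:kappa} is the inequality between the geometric and arithmetic means with weights $1/\Lambda'$, $2/(3\Lambda)$ and $1/(3\Lambda)$. Its pointwise version is $\Lambda\rho U^2\leq\kappa$.
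\end{proof}

Next we check that the magnetic field hardly changes during $I$.

\begin{lemma}\label{l:osc}
We have $\big[\|\nabla\psi-\nabla\bar\psi\|_2^2\big]\leq C\varepsilon\ell$.
\end{lemma}

\begin{proof}
Let $\mc E$ be Stein's extension operator \cite[Chapter VI]{Stein}, and set $\psi_\ell=j_\ell*\mc E\psi$. Then $\|\nabla\psi-\nabla\psi_\ell\|_2\leq C\ell\|\psi\|_{H^2}$. Define $s$ by $1/s=1/2+1/\Lambda$. H\"older's inequality and \eqref{eq:sob} give
\[
\|u\cdot\nabla\psi\|_{W^{1,s}}\leq C\sqrt\Lambda\,\|\nabla u\|_2\|\psi\|_{H^2}.
\]
Convolution with $j_\ell$ maps $L^s$ to $L^2$ with norm at most $C\ell^{-2/\Lambda}$, which is bounded by \eqref{eq:param}. The equation for $\psi$ therefore yields
\[
\|\partial_t\nabla\psi_\ell\|_2\leq C\sqrt\Lambda\,\|\nabla u\|_2\|\psi\|_{H^2}+C\frac\eta\ell\|\psi\|_{H^2}.
\]
Integrating over $I$ and using \eqref{eq:H} and \eqref{eq:param}, we find
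\[
\int_I\|\partial_t\nabla\psi_\ell\|_2\dd t
\leq C\tau\Big(\frac\varepsilon{\sqrt\Lambda}+\frac{\eta\sqrt\varepsilon}{\ell^{3/2}}\Big)\leq C\sqrt{\varepsilon\ell}.
\]
The lemma follows by writing $\psi-\bar\psi=(\psi-\psi_\ell)+(\psi_\ell-\langle\psi_\ell\rangle)+\langle\psi_\ell-\psi\rangle$.
\end{proof}

We now define the cost density
\begin{equation}\label{eq:mu}
\mu(x)=\Big[\ell|\nabla^2\psi|^2+\frac1\ell\Big(q+\kappa+\nu^2|\nabla u|^2+|\nabla\psi-\nabla\bar\psi|^2\Big)+\frac\Lambda\tau\rho|u|\Big],
\end{equation}
and we write $\mu(V)=\int_V\mu$.

\begin{prop}\label{p:static}
We have $\mu(\Omega)\leq C\sqrt\varepsilon$. Moreover, there are a matrix field $R$ and a vector field $F$ such that
\begin{equation}\label{eq:static}
\dv\Sigma=F\quad\text{in }\Omega,\qquad\text{where }\Sigma=\TT(\bar\psi)+P\,\Id+R,
\end{equation}
and
\begin{equation}\label{eq:RF}
|R|\leq C\big(\ell\mu+\sqrt{\ell\mu}\big),\qquad|F|\leq C\mu/\Lambda,\qquad|\nabla f|^2\leq C\mu/\ell.
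\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:H} and Lemmas \ref{l:kappa} and \ref{l:osc}, all the terms in \eqref{eq:mu} except the last have integral at most $C\varepsilon$. For the last one we use that the mass is one, so that
\[
\Big[\int_\Omega\rho|u|\Big]\leq\Big[\int_\Omega\rho|u|^2\Big]^{1/2}\leq C\sqrt{\varepsilon\ell/\Lambda}=C\sqrt\varepsilon\,\tau/\Lambda.
\]
Since $\TT$ is quadratic, $\langle\TT(\psi)\rangle=\TT(\bar\psi)+\langle\TT(\psi-\bar\psi)\rangle$. Integrating \eqref{eq:mom} against $\theta$ gives \eqref{eq:static} with
\[
R=\big\langle\rho u\otimes u+\TT(\psi-\bar\psi)-\nu\SSS\big\rangle,\qquad F=\int\theta'\rho u\dd t.
\]
The bounds \eqref{eq:RF} follow from \eqref{eq:mu} and the Cauchy--Schwarz inequality in time.
\end{proof}

In particular, $\Sigma$ and $F$ are bounded in $L^1(\Omega)$. By weak-$*$ approximation, we may test \eqref{eq:static} against any Lipschitz field that vanishes on $\partial\Omega$. This gives an estimate of Rellich type near the wall.

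\begin{lemma}\label{l:wall}
There is $\sigma_0>0$, depending only on $\Omega$, such that
\[
\int_{\{d<\sigma\}}\big(P+|f|^2+|R|\big)\leq C\sigma^2/\ell\qquad\text{for }\ell\leq\sigma\leq\sigma_0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:RF}, we have $\int_{\{d<\sigma\}}|R|\leq C(\ell+\sqrt{\ell\sigma})\leq C\sigma$. Let $\mathbf n$ be a smooth vector field on $\overline\Omega$ that is equal to $\nabla d$ on $\{d\leq\sigma_0\}$. Testing \eqref{eq:static} against $\min(d/\sigma,1)\,\mathbf n$ gives
\[
\int_{\{d<\sigma\}}\mathbf n\cdot\Sigma\mathbf n\leq C\sigma\big(\|\Sigma\|_1+\|F\|_1\big)\leq C\sigma.
\]
In this strip,
\[
\mathbf n\cdot\Sigma\mathbf n=P+\tfrac12|f|^2-|\mathbf n^\perp\cdot\nabla\bar\psi|^2+\mathbf n\cdot R\mathbf n.
\]
The tangential derivative $\mathbf n^\perp\cdot\nabla(\bar\psi-\psi_*)$ has zero trace on $\partial\Omega$. Poincar\'e's inequality along the normals gives
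\[
\int_{\{d<\sigma\}}|\mathbf n^\perp\cdot\nabla\bar\psi|^2
\leq C\sigma+C\sigma^2\|\bar\psi-\psi_*\|_{H^2}^2\leq C\sigma+C\sigma^2/\ell.
\]
Since $\sigma\leq\sigma^2/\ell$, the lemma follows.
\end{proof}

\section{Estimates for the Gas Pressure}\label{sec:pressure}

The identity $\int_\Omega p^{1/\gamma}=m$ shows that $p$ is small outside a set of small area. It does not prevent the integral of $p$ from being of order one. In this section we use the momentum equation to exclude such a concentration, both globally and on small discs.

\begin{prop}\label{p:pressure}
The following assertions hold.
\begin{enumerate}
\item We have $\int_\Omega P\leq C\ell^a$.
\item Let $0<\alpha\leq1$ and $r\geq\ell$. If $D_{2r}(x)\Subset\Omega$ and $\mu(D_{2r}(x))\leq\alpha r$, then
\[
\fint_{D_r(x)}P\leq C\sqrt\alpha\,\Big(\frac\ell r\Big)^a\fint_{D_{2r}(x)}\big(1+P+|f|^2\big).
\]
\end{enumerate}
\end{prop}

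Both assertions are consequences of the next lemma.

\begin{lemma}\label{l:pressure}
Let $\sigma\geq\ell/2$ and $K\geq1$. Let $\chi\in C_c^\infty(\Omega)$ satisfy $0\leq\chi\leq1$ and $|\nabla\chi|\leq10/\sigma$, and let $V\Subset\Omega$ be an open set containing the $\sigma$-neighbourhood of its support. Set $A=\ell\mu(V)/K$. Then
\begin{equation}\label{eq:pressure}
\int_\Omega\chi P\leq C\big(K^{\gamma-1}\ell+\sigma\big)\mu(V)+C\frac A{\sigma^2}\int_VP+C\sqrt A\,\big\langle\|\nabla\psi\|_{L^4(V)}^2\big\rangle.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{STEP 1: The Test Function.} Fix a smooth non-decreasing function $\mathsf b$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Set $b=\mathsf b(q/K)$. Then
\begin{equation}\label{eq:b}
b\leq q/K,\qquad p(1-b)\leq(2K)^{\gamma-1}q.
\end{equation}
By \eqref{eq:renorm}, we have $\partial_tb+\dv(bu)=w$ with $|w|\leq C|\nabla u|$. The continuity equation and \eqref{eq:mu} give
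\[
\sup_{t\in I}\int\chi q\leq\Big[\int\chi q\Big]+m\tau\Big[\int\rho|u||\nabla\chi|\Big]
\leq\ell\mu(V)+C\frac m\sigma\frac{\tau^2}\Lambda\mu(V)\leq C\ell\mu(V).
\]
Consequently,
\begin{equation}\label{eq:area}
\sup_{t\in I}\int\chi b\leq CA.
\end{equation}

Let $\zeta$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. Define
\[
\mc K_\sigma(x)=\frac x{2\pi|x|^2}\,\zeta(|x|/\sigma),\qquad\Xi=\mc K_\sigma*(\chi b).
\]
We have $\|\mc K_\sigma\|_{L^1}\leq\sigma$ and $\dv\mc K_\sigma=\delta_0-k_\sigma$, where $0\leq k_\sigma\leq C/\sigma^2$. By the Calder\'on--Zygmund theorem \cite[Chapter II]{Stein} and scaling, the operator $\varphi\mapsto\nabla(\mc K_\sigma*\varphi)$ has norm at most $Cs$ on $L^s(\R^2)$ for $2\leq s<\infty$. The field $\Xi$ is supported in $V$, and
\[
\partial_t\Xi=\mc K_\sigma*\big(-\dv(\chi bu)+b\,u\cdot\nabla\chi+\chi w\big).
\]
Since $|u|+|\mc K_\sigma*(\chi w)|\leq CU$, we obtain for almost every $t\in I$
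\begin{equation}\label{eq:Xi}
\begin{gathered}
\|\Xi\|_\infty\leq\sigma,\qquad\|\nabla\Xi\|_2\leq C\sqrt A,\\
\|\nabla\Xi\|_{3\Lambda}\leq C\Lambda|V|^{1/(3\Lambda)},\qquad
\|\partial_t\Xi\|_{3\Lambda}\leq C\Lambda\|U\|_{L^{3\Lambda}(V)}.
\end{gathered}
\end{equation}

The field $\theta\,\Xi$ can be used as a test function in \eqref{eq:mom}, as one sees by mollifying it in space and time. Indeed, $\dv\Xi$ is bounded and $p$ is integrable. We also have $\nabla\Xi\in L^\infty_tL^s_x$ and $\partial_t\Xi\in L^2_tL^s_x$ for every finite $s$. Finally, $\rho u\otimes u$, $\TT(\psi)$ and $\SSS$ belong to $L^1_tL^{s'}_x$, and $\rho u$ belongs to $L^2_tL^{s'}_x$, when $s$ is large.

\medskip

\textbf{STEP 2: The Estimate.} Since $\dv\Xi=\chi b-k_\sigma*(\chi b)$, we obtain
\begin{align*}
\Big\langle\int\chi pb\Big\rangle
={}&\Big\langle\int p\,k_\sigma*(\chi b)\Big\rangle
-\Big\langle\int\TT(\psi):\nabla\Xi\Big\rangle
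+\nu\Big\langle\int\SSS:\nabla\Xi\Big\rangle\\
&-\Big\langle\int\rho u\cdot(\partial_t\Xi+u\cdot\nabla\Xi)\Big\rangle
-\iint\theta'\rho u\cdot\Xi\\
=:{}&T_1+T_2+T_3+T_4+T_5.
\end{align*}
By \eqref{eq:area} and \eqref{eq:Xi}, the terms $T_1$ and $T_2$ are bounded by the last two terms of \eqref{eq:pressure}. The same estimates and \eqref{eq:mu} give
\[
|T_3|\leq C\sqrt{\ell\mu(V)}\sqrt A\leq C\ell\mu(V),\qquad
|T_5|\leq C\frac\sigma\tau\Big[\int_V\rho|u|\Big]\leq C\sigma\mu(V).
\]
For $T_4$ we use H\"older's inequality with exponents $\Lambda',3\Lambda,3\Lambda,3\Lambda$, followed by \eqref{eq:Xi} and \eqref{eq:kappa}:
\[
|T_4|\leq C\Big[\Lambda\|\rho\|_{L^{\Lambda'}(V)}\|U\|_{L^{3\Lambda}(V)}^2|V|^{1/(3\Lambda)}\Big]
\leq C\Big[\int_V\kappa\Big]\leq C\ell\mu(V).
\]
It remains to add $\langle\int\chi p(1-b)\rangle$, which is at most $CK^{\gamma-1}\ell\mu(V)$ by \eqref{eq:b}.
\end{proof}

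\begin{proof}[Proof of Proposition \ref{p:pressure}]
For the first assertion, take $K=\ell^{-2a}$ and $\sigma=\ell^{(1+a)/2}$. Let $\chi$ be equal to $1$ on $\{d\geq3\sigma\}$ and supported in $\{d>2\sigma\}$, and let $V=\{d>\sigma\}$. Then $A\leq C\ell^{1+2a}$. Ladyzhenskaya's inequality gives $\langle\|\nabla\psi\|_4^2\rangle\leq C\ell^{-1/2}$. Thus \eqref{eq:pressure} yields
\[
\int\chi P\leq C\big(\ell^{2a}+\sigma+\ell^a\big)\leq C\ell^a.
\]
The integral of $P$ over $\{d<3\sigma\}$ is at most $C\sigma^2/\ell=C\ell^a$ by Lemma \ref{l:wall}.

For the second assertion, set $y=\ell/r\leq1$, and take
\[
K=y^{-2a},\qquad\sigma=\tfrac12r\sqrt y,\qquad V=D_{2r}(x).
\]
Let $\chi$ be equal to $1$ on $D_r(x)$ and supported in $D_{3r/2}(x)$. Then $A\leq\alpha r^2y^{1+2a}$. Write $M=\fint_V(1+P+|f|^2)$. The identity $\langle|\nabla\psi|^2\rangle=|f|^2+\langle|\nabla\psi-\nabla\bar\psi|^2\rangle$ shows that $\fint_V\langle|\nabla\psi|^2\rangle\leq CM$. Ladyzhenskaya's inequality on $V$ gives
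\[
\big\langle\|\nabla\psi\|_{L^4(V)}^2\big\rangle
\leq C\Big\langle\|\nabla\psi\|_{L^2(V)}\|\nabla^2\psi\|_{L^2(V)}+\frac1r\|\nabla\psi\|_{L^2(V)}^2\Big\rangle
\leq Cr\,y^{-1/2}M.
\]
Dividing \eqref{eq:pressure} by $r^2$, we conclude that
\[
\fint_{D_r(x)}P\leq C\alpha\big(y^{2a}+y^{1/2}\big)+C\alpha y^{2a}M+C\sqrt\alpha\,y^aM\leq C\sqrt\alpha\,y^aM,
\]
because $a<1/2$ and $M\geq1$.
\end{proof}

\section{Convergence to a Current Sheet Configuration}\label{sec:limit}

Theorems \ref{t:relax} and \ref{t:sheets} will be deduced from the following compactness result.

\begin{teor}\label{t:compact}
Assume \eqref{eq:H}. Then there is $\psi_\infty\in\mc Y$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
\fint_{I'}\int_\Omega\big(\rho|u|^2+p+|\nabla\psi-\nabla\psi_\infty|^2\big)\dd x\dd t\longrightarrow0.
\end{equation}
If in addition $\varepsilon\to0$, then $\psi_\infty=\psi_*$.
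\end{teor}

We first show in Lemma \ref{l:cauchy} that $f^2$ is close to a holomorphic function in $L^1(\Omega)$. In Lemma \ref{l:good} we make this estimate pointwise outside a set of bounded length, which allows us to take the square root. We use the intermediate scale
\[
r_*=\big(\log(1/\ell)\big)^{-1/2}.
\]

\subsection{The Square of the Magnetic Field}

Let $\omega=\min(d/\ell,1)$, and define $G=\omega(P\,\Id+R)$. All functions on $\Omega$ are extended by zero. By \eqref{eq:RF}, \eqref{eq:param} and Proposition \ref{p:pressure},
\begin{equation}\label{eq:GF}
\|G\|_1\leq C\ell^a,\qquad\|F\|_1\leq C/\Lambda\leq Cr_*^2.
\end{equation}

\begin{lemma}\label{l:cauchy}
We can write $j_\ell*(\omega f^2)=h_\ell+\mathsf e$, where $h_\ell$ is holomorphic in $\{d>2\ell\}$ and bounded in $L^{3/2}(\Omega)$, and
\begin{equation}\label{eq:e}
|\mathsf e(x)|\leq C\int_\Omega\frac{|G(y)|}{(\ell+|x-y|)^2}\dd y+C\int_\Omega\frac{|F(y)|}{\ell+|x-y|}\dd y.
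\end{equation}
Moreover,
\begin{equation}\label{eq:L1}
\|f^2-h_\ell\|_1\leq Cr_*^2.
\end{equation}
\end{lemma}

\begin{proof}
The tensor $\TT=\TT(\bar\psi)$ is symmetric and trace-free, and $f^2=2(\TT_{11}-i\TT_{12})$. Hence \eqref{eq:static} gives, in the whole plane,
\[
\bar\partial(\omega f^2)=\big(\dv(\omega\TT)\big)^\flat=\big(\Sigma\nabla\omega+\omega F-\dv G\big)^\flat.
\]
The kernel $c_\ell=j_\ell*\frac1{\pi z}$ satisfies
\[
\bar\partial c_\ell=j_\ell,\qquad|c_\ell(z)|\leq\frac C{\ell+|z|},\qquad|\nabla c_\ell(z)|\leq\frac C{(\ell+|z|)^2}.
\]
Convolving with $c_\ell$, we obtain the decomposition and the bound \eqref{eq:e}, with
\[
h_\ell=c_\ell*(\Sigma\nabla\omega)^\flat,\qquad\mathsf e=c_\ell*(\omega F-\dv G)^\flat.
\]
The field $\Sigma\nabla\omega$ is supported in $\{d\leq\ell\}$, and it is bounded in $L^1$ by Lemma \ref{l:wall} with $\sigma=\ell$. This gives the stated properties of $h_\ell$.

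By \eqref{eq:e} and \eqref{eq:GF}, we have $\|\mathsf e\|_1\leq C\ell^a\log(1/\ell)+Cr_*^2\leq Cr_*^2$. Using Lemma \ref{l:wall} again, together with $\|\nabla f\|_2\leq C\ell^{-1/2}$, we find
\[
\|f^2-j_\ell*(\omega f^2)\|_1\leq\int_{\{d<\ell\}}|f|^2+\ell\|\nabla(\omega f^2)\|_1\leq C\sqrt\ell.
\]
These two estimates prove \eqref{eq:L1}.
\end{proof}

By Montel's theorem, we may assume that $h_\ell$ converges locally uniformly in $\Omega$ to a holomorphic function $h$. The bound in $L^{3/2}(\Omega)$ prevents concentration at the boundary, so that
\begin{equation}\label{eq:f2}
f^2\longrightarrow h\qquad\text{in }L^1(\Omega).
\end{equation}

\subsection{The Length of the Sheets}\label{ss:length}

Let $Q\subset\Omega$ be a closed square and let $0<\alpha\leq1$. We say that $x\in Q$ is \emph{good} if
\[
\mu(D_{2r}(x))\leq\alpha r\qquad\text{for all }r\in[\ell,r_*].
\]
We write $f_\ell=j_\ell*f$. In the next lemma, the constants may depend on $Q$ but not on $\alpha$.

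\begin{lemma}\label{l:good}
There is $\alpha_0>0$ such that, if $\alpha\leq\alpha_0$, every good point satisfies
\[
|f_\ell(x)^2-h_\ell(x)|\leq C\big(\sqrt\alpha+r_*\big).
\]
\end{lemma}

\begin{proof}
All discs in this proof are centred at the good point $x$. For small $\ell$, we have $\omega=1$ and $|h_\ell|\leq C$ on $D_{2r_*}$. Consider the finite quantity
\[
\mc M=\sup_{\ell\leq r\leq2r_*}\fint_{D_r}\big(1+P+|f|^2\big).
\]
For $r\in[r_*,2r_*]$, the average is bounded by a constant, by \eqref{eq:L1} and the first part of Proposition \ref{p:pressure}. From now on let $r\in[\ell,r_*]$. The second part of that proposition and \eqref{eq:RF} give
\begin{equation}\label{eq:decay}
\fint_{D_r}\big(P+|G|\big)\leq C\sqrt\alpha\,(\ell/r)^a\mc M.
\end{equation}

\medskip

\textbf{STEP 1: Estimate of the Remainder.} For every $y\in\R^2$,
\[
\fint_{D_r}\frac{\mathrm dx'}{(\ell+|x'-y|)^2}\leq\frac{C\log(2r/\ell)}{(r+|x-y|)^2},
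\qquad
\fint_{D_r}\frac{\mathrm dx'}{\ell+|x'-y|}\leq\frac C{r+|x-y|}.
\]
Therefore \eqref{eq:e} gives $\fint_{D_r}|\mathsf e|\leq CW(r)$ and $|\mathsf e(x)|\leq CW(\ell)$, where
\[
W(r)=\log(2r/\ell)\int_\Omega\frac{|G(y)|}{(r+|x-y|)^2}\dd y+\int_\Omega\frac{|F(y)|}{r+|x-y|}\dd y.
\]
By \eqref{eq:GF}, the region $|x-y|\geq r_*$ contributes at most $Cr_*^{-4}\ell^a+Cr_*\leq Cr_*$ to $W(r)$.

We split the remaining region into $D_r$ and dyadic annuli. By \eqref{eq:decay}, the terms containing $G$ are bounded by a geometric series, whose sum is at most
\[
C\sqrt\alpha\,\mc M\,(\ell/r)^a\log(2r/\ell)\leq C\sqrt\alpha\,\mc M.
\]
Since $|F|\leq C\mu/\Lambda$ and $x$ is good, each term containing $F$ is at most $C\alpha/\Lambda$. The number of these terms is at most $C\log(1/\ell)\leq C\Lambda$. We conclude that
\begin{equation}\label{eq:egood}
|\mathsf e(x)|+\fint_{D_r}|\mathsf e|\leq C\sqrt\alpha\,\mc M+Cr_*.
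\end{equation}

\medskip

\textbf{STEP 2: Bound for $\mc M$.} By \eqref{eq:RF}, we have $\int_{D_{2r}}|\nabla f|^2\leq C\alpha r/\ell$. It follows that
\[
\fint_{D_r}|f^2-j_\ell*f^2|\leq\frac{C\ell}{r^2}\int_{D_{2r}}|f||\nabla f|
\leq C\sqrt{\alpha\mc M\ell/r}\leq C\sqrt\alpha\,\mc M.
\]
We combine this with $j_\ell*f^2=h_\ell+\mathsf e$, \eqref{eq:egood} and \eqref{eq:decay}, and we take the supremum over $r$. The result is
\[
\mc M\leq C+C\sqrt\alpha\,\mc M.
\]
Thus $\mc M\leq C$ if $\alpha_0$ is small, and \eqref{eq:egood} gives $|\mathsf e(x)|\leq C(\sqrt\alpha+r_*)$. Finally, Poincar\'e's inequality yields
\[
\big|(j_\ell*f^2)(x)-f_\ell(x)^2\big|
=\Big|\int j_\ell(x-y)\big(f(y)-f_\ell(x)\big)^2\dd y\Big|
\leq C\int_{D_\ell}|\nabla f|^2\leq C\alpha,
\]
which ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compact}]
\textbf{STEP 1: Compactness of the Sign.} Let $Q\subset\Omega$ be a closed square on which $h$ does not vanish, and fix a branch of $\sqrt h$ on $Q$. By Lemma \ref{l:good}, we can fix $\alpha>0$ such that, for small $\ell$, every good point satisfies $|f_\ell^2-h|<|h|$. At such a point,
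\begin{equation}\label{eq:nonzero}
\Real\big(f_\ell/\sqrt h\big)\neq0,
\end{equation}
since otherwise $f_\ell^2/h$ would be real and non-positive.

Every other point $x\in Q$ has a radius $r\in[\ell,r_*]$ with $\mu(D_{2r}(x))>\alpha r$. By Vitali's covering lemma, we can select finitely many disjoint discs $D_{2r_i}(x_i)$ of this kind such that $Z=\bigcup_iD_{10r_i}(x_i)$ contains all these points. Then
\[
\sum_ir_i\leq\frac{\mu(\Omega)}\alpha\leq\frac{C\sqrt\varepsilon}\alpha,
\qquad|Z|\leq Cr_*\sum_ir_i\longrightarrow0.
\]
Define $\mathfrak s_\ell$ to be the sign of $\Real(f_\ell/\sqrt h)$ on $Q\setminus\overline Z$, and to be $1$ on $Q\cap\overline Z$. By \eqref{eq:nonzero} and the continuity of $f_\ell$, this function is locally constant outside $\partial Z$. Its total variation in the interior of $Q$ is therefore at most
\begin{equation}\label{eq:BV}
2\mc H^1(\partial Z)\leq C\sqrt\varepsilon/\alpha.
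\end{equation}
Along a subsequence, $\mathfrak s_\ell$ converges in $L^1(Q)$ to a function $\mathfrak s$ of bounded variation with values in $\{-1,1\}$.

On $Q\setminus\overline Z$ we have $|f_\ell+\mathfrak s_\ell\sqrt h|\geq|h|^{1/2}$, and hence
\[
|f_\ell-\mathfrak s_\ell\sqrt h|\leq|h|^{-1/2}\,|f_\ell^2-h|.
\]
Since $\|f-f_\ell\|_{L^2(Q)}\leq C\sqrt\ell$, it follows from \eqref{eq:f2} that $f\to\mathfrak s\sqrt h$ in measure on $Q$.

\medskip

\textbf{STEP 2: Strong Convergence.} We cover $\{h\neq0\}$ by the interiors of countably many such squares and take a diagonal subsequence. On $\{h=0\}$, the function $f$ tends to zero in measure by \eqref{eq:f2}. Thus $f$ converges in measure on $\Omega$ to a function $f_\infty$ with $f_\infty^2=h$. By \eqref{eq:f2}, the functions $|f|^2$ are uniformly integrable, so the convergence holds in $L^2(\Omega)$. Consequently, $\bar\psi$ converges in $H^1(\Omega)$ to some $\psi_\infty\in\psi_*+H^1_0(\Omega)$.

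Lemma \ref{l:kappa} gives $[\int_\Omega\rho|u|^2]\leq C\ell$. Together with Lemma \ref{l:osc}, Proposition \ref{p:pressure} and the bound $\theta\geq1/\tau$ on $I'$, this proves \eqref{eq:conv}.

\medskip

\textbf{STEP 3: Identification of the Limit.} Near a point where $h\neq0$, the functions $H_1,H_2$ defined by $H_1+iH_2=\int\sqrt h\dd z$ are conformal coordinates, and $\mathrm d\psi_\infty=\mathfrak s\,\mathrm dH_1$. In a coordinate rectangle, $\psi_\infty$ and $\mathfrak s$ therefore depend only on $H_1$. A function of one variable with values $\pm1$ and bounded variation has finitely many jumps. This shows that $\psi_\infty\in\mc Y$.

If $\varepsilon\to0$, then \eqref{eq:BV} shows that $\mathfrak s$ is constant on each square, so $f_\infty$ is holomorphic on $\{h\neq0\}$. Either $h$ vanishes identically, and so does $f_\infty$, or the zeros of $h$ are isolated and are removable singularities of $f_\infty$. In both cases $\psi_\infty$ is harmonic, and hence equal to $\psi_*$.
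\end{proof}

\subsection{The Relaxation Time}

We now return to the evolution on $(0,\infty)$. Recall that $\int_0^\infty\mc D\dd t\leq E_0$. Note also that, by \eqref{eq:param}, we have $\tau\leq\Lambda\leq\ell^2/\eta$ when $\ell$ is small.

\begin{proof}[Proof of Theorem \ref{t:relax}]
Suppose that the statement fails for some $\delta>0$. The energy is non-increasing, so for each integer $n$ there is a solution with $\ell_0\leq n^{-2}$ and
\[
\mc F(t)>\delta\qquad\text{for almost every }t<T:=n^2\ell_0/\eta.
\]
Set $\ell=n\ell_0\leq1/n$, so that $T=n\ell/\eta\geq\tau$ for large $n$. There is an interval $I\subset(0,T)$ of length $\tau$ on which $[\mc D]\leq2E_0/T$. By \eqref{eq:epsD}, we have $\varepsilon\leq C/n$. Theorem \ref{t:compact} then gives $\fint_{I'}\mc F\dd t\to0$ along a subsequence, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sheets}]
Let $\mc B$ be the set of times in the statement, and take $\ell=\ell_0$. Since $\psi_*\in\mc Y$, Theorem \ref{t:relax} shows that $\mc B\subset(0,C\ell/\eta)$ up to a null set, with $C$ depending on $\delta$. Consider the intervals
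\[
I_k=\big((k-1)\tau/3,\,(k+2)\tau/3\big),\qquad k\geq1.
\]
Their middle thirds $I_k'$ tile $(\tau/3,\infty)$, and each time belongs to at most three of the $I_k$.

Fix $L>0$. The middle thirds of the intervals on which $[\mc D]>L\eta/\ell$ have total length at most $E_0\ell/(L\eta)$. On the other intervals, \eqref{eq:epsD} gives $\varepsilon\leq C(1+L)$. Theorem \ref{t:compact} applies to any sequence of such intervals with $\ell\to0$. Hence $|\mc B\cap I_k'|/|I_k'|\to0$, uniformly over these intervals and over all solutions. Since $\tau=o(\ell/\eta)$, we obtain
\[
\limsup_{\ell_0\to0}\ \sup_{\text{solutions}}\ \frac\eta{\ell_0}|\mc B|\leq\frac{E_0}L.
\]
We conclude by letting $L\to\infty$.
\end{proof}

\section{Lower Bounds for Radial Solutions}\label{sec:lower}

In this section we prove Theorem \ref{t:lower}, and we work under its hypotheses. We regard $\rho$, $v$ and $\psi$ as functions of $t$ and $r=|x|\in(1,2)$. Here $B_*=0$, and the one-dimensional Sobolev inequality gives $\|\psi\|_\infty\leq C\|B\|_2$. It is therefore enough to bound $\|\psi(t)\|_\infty$ from below. We use throughout that
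\begin{equation}\label{eq:energy}
\int_0^\infty\big(\nu\|\nabla u\|_2^2+\eta\|\psi\|_{H^2}^2\big)\dd t\leq C.
\end{equation}
The first lemma measures the delay caused by viscosity.

\begin{lemma}\label{l:visc}
There is $c>0$ such that $\|\psi(t)\|_\infty\geq c$ for $t\leq c\sqrt{\nu\eta}/\eta$.
\end{lemma}

\begin{proof}
Extend $\psi$, $v$ and $\Delta\psi$ to $r\in\R$ by successive odd reflections. Since $\psi$ and $v$ vanish at $r=1,2$, this preserves their regularity and the equation for $\psi$. For $\sigma\leq1$, let $j_\sigma$ be a one-dimensional mollifier, and set
\[
\Psi(t)=\max_r\,(j_\sigma*\psi)(t,r).
\]
This function is absolutely continuous. For almost every $t$, its derivative is $\partial_t(j_\sigma*\psi)(t,r_0)$, where $r_0$ is any point of maximum. At such a point $j_\sigma*\partial_r\psi=0$, so that
\[
\Psi'(t)=-\int j_\sigma(r_0-r)\big(v(r)-v(r_0)\big)\partial_r\psi\dd r+\eta\,(j_\sigma*\Delta\psi)(r_0).
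\]
For the same reason, $\partial_r\psi$ has a zero in $[r_0-\sigma,r_0+\sigma]$. On this interval we thus have
\[
|\partial_r\psi|\leq C\sqrt\sigma\,\|\psi\|_{H^2},\qquad|v-v(r_0)|\leq C\sqrt\sigma\,\|\nabla u\|_2.
\]
It follows that $|\Psi'|\leq C\sigma\|\nabla u\|_2\|\psi\|_{H^2}+C\eta\sigma^{-1/2}\|\psi\|_{H^2}$. By \eqref{eq:energy},
\[
\Psi(t)\geq\max\psi_0-C\sigma-C\frac\sigma{\sqrt{\nu\eta}}-C\sqrt{\frac{\eta t}\sigma}.
\]
Take $\sigma=c_1\sqrt{\nu\eta}$ and $t\leq c_1^3\sqrt{\nu\eta}/\eta$. The right-hand side is then at least $\max\psi_0-Cc_1$, which is positive if $c_1$ is small.
\end{proof}

The second lemma measures the delay caused by the trapped gas.

\begin{lemma}\label{l:gas}
There is $c>0$ such that, if $\sqrt{\nu\eta}\leq cm$, then $\|\psi(t)\|_\infty\geq c$ for $t\leq cm/\eta$.
\end{lemma}

\begin{proof}
\textbf{STEP 1: A Bound for the Density.} We claim that, for every $T>0$,
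\begin{equation}\label{eq:rho2}
\int_0^T\|\rho\|_2^2\dd t\leq C\Big(\frac Tm+\frac\nu{m^2}\Big).
\end{equation}
Let $b=b(\rho)$ be a smooth concave function, equal to $\rho$ for $\rho\leq k$ and constant for large $\rho$. Then $0\leq b-\rho b'\leq b\leq\rho$. Let $w=(b-\rho b')\dv u$, and write $b_\Omega$ and $w_\Omega$ for the averages over $\Omega$. Define $\Xi=\xi\,x/|x|$, where
\[
\xi(t,r)=\frac1r\int_1^r(b-b_\Omega)\,r'\dd r'.
\]
This field is Lipschitz in space and vanishes on $\partial\Omega$. With constants independent of $k$, it satisfies
\[
\dv\Xi=b-b_\Omega,\qquad|\xi|+b_\Omega\leq C,\qquad\|\nabla\Xi\|_2\leq C\|b\|_2.
\]
By \eqref{eq:renorm} and the boundary condition for $v$,
\[
\partial_t\xi=-bv+\frac1r\int_1^r(w-w_\Omega)\,r'\dd r',\qquad\partial_r\xi=b-b_\Omega-\frac\xi r.
\]
The terms $bv$ cancel in the material derivative, and $b$ has a favourable sign in the magnetic stress:
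\[
|\partial_t\xi+v\partial_r\xi|\leq C\big(|v|+\|b\|_2\|\nabla u\|_2\big),\qquad
\TT(\psi):\nabla\Xi=\frac12|\partial_r\psi|^2\Big(\partial_r\xi-\frac\xi r\Big)\geq-C|\nabla\psi|^2.
\]
We test \eqref{eq:mom} against $\Xi$, multiplied by time cut-offs of total variation $2$ that increase to the indicator function of $(0,T)$. Let $Y=\|b\|_{L^2((0,T)\times\Omega)}$. Using $E\leq E_0$, $\|\rho u\|_1\leq C$ and \eqref{eq:energy}, we get
\[
\int_0^T\!\!\int_\Omega pb\leq C(1+T)+C(1+\nu)\int_0^T\|b\|_2\|\nabla u\|_2\dd t\leq C(1+T)+C\sqrt\nu\,Y.
\]
On the other hand, $mb^2\leq qb\leq(1+p)b$. Hence $mY^2\leq C(1+T)+C\sqrt\nu\,Y$. Since $m\leq1\leq\nu$, estimate \eqref{eq:rho2} follows as $k\to\infty$.

\medskip

\textbf{STEP 2: The Flux Carried by the Mass.} In radial symmetry, $u$ and $\nabla\psi$ belong to $L^2_tL^\infty_x$. Thus $\partial_t\psi\in L^2_{t,x}$, and $\psi$ is continuous. In view of \eqref{eq:rho2}, we may test the continuity equation against $\psi$, and we obtain
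\[
\int_\Omega\rho\psi(T)\dd x-\fint_\Omega\psi_0\dd x=\eta\int_0^T\!\!\int_\Omega\rho\,\Delta\psi.
\]
The mass is one, so \eqref{eq:energy} and \eqref{eq:rho2} give
\[
\|\psi(T)\|_\infty\geq\fint_\Omega\psi_0-C\sqrt{\frac{\eta T}m}-C\frac{\sqrt{\nu\eta}}m.
\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $c$ be the constant of Lemma \ref{l:gas}. If $\sqrt{\nu\eta}\leq cm$, then $\sqrt{\nu\eta}+m$ is comparable to $m$ and that lemma applies. Otherwise, $\sqrt{\nu\eta}+m$ is comparable to $\sqrt{\nu\eta}$ and we use Lemma \ref{l:visc}.
\end{proof}

\section{Further Discussion and Conclusion}

We have shown that a plane plasma with small $\ell_0$ releases its free energy in a small fraction of the resistive time, whatever the initial topology of the field, and that it does so through the configurations of Syrovatskii. The assumption of low $\beta$ is necessary, since Theorem \ref{t:lower} gives a time of order $1/\eta$ when $\beta$ is fixed. The assumption that the field lies in the plane also matters. In a periodic box, the force-free field $e^{-\eta t}(0,\cos x_1,\sin x_1)$, with constant density and zero velocity, is a solution for every $\beta$ and decays only at the resistive rate.

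\medskip

Several questions are left open. The logarithm in \eqref{eq:ell0} comes from our treatment of inertia, and we do not know whether it can be removed. The constant $C_\delta$ is obtained by compactness and is not explicit. The lower bound concerns radial solutions, so it identifies the longest relaxation time; solutions without symmetry may relax sooner, for instance by expelling gas along the sheets. Finally, our results give no information when $\nu\lesssim\eta$, which includes the inviscid setting of \cite{CM}, and they rely on a barotropic pressure law. If the Ohmic heat is retained in the gas, the pressure in the sheets is larger \cite{TPM}, and a different estimate would be needed in Section \ref{sec:pressure}.

\end{document}
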